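# A short proof of the classification of modular monoid varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gusev has described all modular elements of the lattice of monoid varieties. His proof builds on structural results from several earlier papers. We give a short proof that uses only the basic facts of equational logic. Necessity follows from four applications of one elementary lemma. Sufficiency and the explicit list of varieties both follow from one rewriting argument.

## 1. Introduction

An element $a$ of a lattice is *modular* if $(a\vee b)\wedge c=(a\wedge c)\vee b$ whenever $b\le c$. This condition is self-dual. We call a monoid variety *modular* if it is a modular element of the lattice of all monoid varieties. The variety of all monoids is denoted by $\mathbf{MON}$.

Words are elements of the free monoid on a countably infinite alphabet, and $1$ is the empty word. For a set $W$ of words, $M(W)$ is the Rees quotient of the free monoid by the ideal of words that are not factors of any word in $W$. The variety generated by $M(W)$ is $\mathbf M(W)$. Put

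$$h_k=xt_1xt_2x\cdots t_kx\quad(k\ge1),\qquad \ell=xzxyty.$$

Consider the identities

$$x^2\approx x^3,\qquad x^2y\approx yx^2,\tag{1}$$

$$A\,xwx\,B\approx A\,wx^2\,B,\tag{2}$$

$$xyzxty\approx yxzxty,\qquad xzytxy\approx xzytyx,\tag{3}$$

$$xzxtxysy\approx xzxtyxsy,\qquad xzxytysy\approx xzyxtysy.\tag{4}$$

Here (2) is an infinite family: for $n,m\ge1$,

$$A=z_1t_1\cdots z_nt_n,\qquad B=t_{n+1}z_{n+1}\cdots t_{n+m}z_{n+m},$$

and $w$ is the product of $z_1,\dots,z_{n+m}$ in an arbitrary order. These are the identities $\mathbf a_{n,m}[\rho]\approx\mathbf a'_{n,m}[\rho]$ of [6].

**Theorem** (Gusev [6])**.** *For a monoid variety $\mathbf V$ the following are equivalent.*

(i) *$\mathbf V$ is modular.*

(ii) *$\mathbf V=\mathbf{MON}$, or $\mathbf V$ satisfies (1)–(4).*

(iii) *$\mathbf V$ is $\mathbf{MON}$ or one of the following varieties, where $k\ge1$:*

$$\mathbf M(\emptyset),\ \ \mathbf M(1),\ \ \mathbf M(x),\ \ \mathbf M(xy),\ \ \mathbf M(h_k),\ \ \mathbf M(\ell,h_k),\ \ \mathbf M(h_1,h_2,\dots),\ \ \mathbf M(\ell,h_1,h_2,\dots).$$

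### Previous work

The theorem solves a problem discussed in [8, Section 9.1]. To my knowledge, the proof in [6] is the only one in the literature. It uses the following earlier results.

- Gusev and Lee proved that every modular variety other than $\mathbf{MON}$ satisfies (1) [7, Proposition 4.3]. Their proof relies in turn on [2], [3] and Ježek's description of the modular elements of partition lattices [11].
- The first four varieties displayed in (iii) are modular [7, Theorem 1.1]; see also [2, 3].
- Several results on isoterms and on the reduction of identities are taken from [5, Lemma 4.8] and [9, Lemmas 2.17, 3.3, 3.5 and Proposition 3.15].

On top of these, [6] makes three separate constructions for (i) ⇒ (ii), and gives separate arguments for (ii) ⇒ (iii) and (iii) ⇒ (i).

### What is new

The contribution of this paper is a simpler proof of the full theorem, which assumes none of the results just listed. There are three main simplifications.

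1. We obtain (1) and the whole family (2) together, from an identity that *duplicates* a letter instead of moving it (Step 3). Two short preliminary steps suffice, and there is no case distinction on $\mathbf V$.
2. All four identities in (3) and (4) come from one construction, which is verified by counting positions in a block of length eight (Step 4).
3. One statement, Proposition 5, gives both (ii) ⇒ (i) and (ii) ⇒ (iii), including the small varieties. It shows that the relevant joins of congruences are relational products of length three.

Several ideas are borrowed, although everything is proved here. The four-word configuration in Step 1 resembles those in [4], and the identities in Step 2 come from [3, Lemma 2]. The eight-letter block in Step 4 is taken from the third construction in [6]. The two rewriting operations in Case 4 of Proposition 5 also appear in [6]. Deducing modularity from products of length three is Jónsson's argument [12].

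## 2. Preliminaries

We write $|u|$ for the length of a word $u$, and $|u|_x$ for the number of occurrences of the letter $x$ in it. A *substitution* is an endomorphism $\varphi$ of the free monoid. It may erase letters, that is, send them to $1$.

To *apply* an identity $g\approx g'$ to a word is to replace a factor $\varphi(g)$ by $\varphi(g')$, or conversely. A set of words is *closed* under an identity if no application leads out of the set.

We use two standard facts of equational logic [1, §II.14]. First, $u\approx v$ follows from a set of identities if and only if $u$ can be turned into $v$ by finitely many applications of them. Second, the lattice of varieties is dually isomorphic to the lattice of fully invariant congruences on the free monoid. In the latter lattice, meet is intersection and join is the transitive closure of the union.

Write $u\sim_{\mathbf V}v$ if $\mathbf V$ satisfies $u\approx v$. A word is an *isoterm* for $\mathbf V$ if it is $\sim_{\mathbf V}$-equivalent only to itself.

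**Lemma 1** (see [10, Lemma 3.3])**.** *An identity holds in $M(W)$ if and only if no application of it changes a word of $W$. Hence $M(W)\in\mathbf V$ if and only if all words of $W$ are isoterms for $\mathbf V$.*

*Proof.* The identity $g\approx g'$ fails in $M(W)$ exactly when, for some substitution $\varphi$, the words $\varphi(g)$ and $\varphi(g')$ differ and one of them is a factor of a word of $W$. ∎

A letter is *simple* in $u$ if it occurs exactly once, and *multiple* if it occurs more than once. If $u=u_0t_1u_1\cdots t_ru_r$, where $t_1,\dots,t_r$ are all the simple letters, then the possibly empty words $u_0,\dots,u_r$ are the *blocks* of $u$. A multiple letter is *crowded* if it occurs at least twice in some block, and *scattered* otherwise.

If $\varphi(g)$ is a factor of $f$, then the image of a multiple letter of $g$ contains no simple letter of $f$. So *each block of $g$ is mapped into a block of $f$*. We use this observation freely.

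**Lemma 2.** *Let $x_1,\dots,x_r$ be the crowded letters of $u$, in any order, and let $\hat u$ be obtained from $u$ by erasing them. Then (1) and (2) imply $u\approx x_1^2\cdots x_r^2\,\hat u$.*

*Proof.* Suppose $r>0$. Among the factors of blocks of $u$, choose a shortest one of the form $xwx$ with $x$ a letter. The letters of $w$ are distinct and differ from $x$. They are multiple in $u$, so each also occurs outside this factor. Hence (2) replaces $xwx$ by $wx^2$. (The versions of (2) with $n=0$ or $m=0$ follow by erasing letters.)

By (1), the square $x^2$ absorbs all other occurrences of $x$ and moves to the front. Erasing $x$ from $u$ does not change which other letters are crowded, so induction on $r$ finishes the proof. The squares commute by (1). ∎

## 3. Modularity implies the identities

**Lemma 3.** *Let $\mathbf V$ be modular, and suppose that $u\approx v$ follows from the identities of $\mathbf V$ together with an identity $\sigma$. Let $C\subseteq D$ be sets of words such that*

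- *$u\in C$ and $v\notin C$;*
- *$C$ is closed under $\sigma$;*
- *$D$ is closed under both $\sigma$ and $u\approx v$.*

*Then some word of $C$ is $\sim_{\mathbf V}$-equivalent to a word of $D\setminus C$. In particular, if $C=\{u\}$ and $D=\{u,v\}$, then $u\sim_{\mathbf V}v$.*

*Proof.* Let $\theta$ be the congruence $\sim_{\mathbf V}$. Let $\alpha\subseteq\beta$ be the fully invariant congruences generated by $\{\sigma\}$ and $\{\sigma,\,u\approx v\}$, respectively. Then

$$(u,v)\in(\theta\vee\alpha)\cap\beta=(\theta\cap\beta)\vee\alpha .$$

So there is a sequence of words from $u$ to $v$ whose steps lie in $\alpha$ or in $\theta\cap\beta$. All these steps lie in $\beta$, so the sequence stays in $D$. A step that leaves $C$ cannot lie in $\alpha$, so it lies in $\theta$. ∎

**Proof of (i) ⇒ (ii).** Let $\mathbf V\ne\mathbf{MON}$ be modular.

### Step 1. $\mathbf V$ satisfies $x^N\approx x^{N+1}$ for some $N\ge2$.

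The substitution sending the $i$th letter to $x^iy$ is injective. Hence $p\sim_{\mathbf V}q$ for some distinct words $p,q$ over $\{x,y\}$, and we may assume $|p|_y\le|q|_y$. Put $k=|p|+4$ and $F(r,i)=yxyx\,r\,yx^iy$. Take

$$u=F(p,k),\qquad v=F(p,k+1),\qquad \sigma:\ F(q,k)\approx F(q,k+1).$$

These four words are distinct, and $u\approx v$ follows from $\sigma$ and $p\approx q$.

Both $\sigma$ and $u\approx v$ become trivial when $x$ is erased. So suppose that $\varphi(x)\neq1$ and that $\varphi(g)$ is a factor of $f$, where $g$ is one of the four words and $f\in\{u,v\}$.

- Since $|g|_x\ge k+2>|f|_y$, the word $\varphi(x)$ is a power of $x$.
- Since $x^{k+2}$ is not a factor of $f$, the word $\varphi(y)$ contains $y$.
- Since $|g|_y\ge|f|_y$, the word $\varphi(y)$ contains exactly one $y$, and $\varphi(g)$ contains every $y$ of $f$.

Both $f$ and $g$ begin and end with $y$, so $\varphi(g)=f$ and $\varphi(y)=y$. Their common prefix $yxy$ now gives $\varphi(x)=x$, and hence $g=f$.

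Thus $\sigma$ changes neither $u$ nor $v$, and $u\approx v$ can only interchange them. Lemma 3 gives $u\sim_{\mathbf V}v$. Now erase $y$.

### Step 2. $\mathbf V$ satisfies $x^Ny\approx yx^N$.

Take $u=x^Ny$, $v=yx^N$ and $\sigma:\ x^{N+1}y\approx yx^{N+1}$. The identity $u\approx v$ follows from $\sigma$ and Step 1. Both identities become trivial when $x$ or $y$ is erased. Comparing lengths, we see that $\sigma$ changes neither $u$ nor $v$, and that $u\approx v$ can only interchange them. Lemma 3 gives $u\sim_{\mathbf V}v$.

### Step 3. $\mathbf V$ satisfies (1) and (2).

Fix $A,w,B$ as in (2), and put $G(i,j)=A\,x^iwy^jx\,B$. Take

$$u=G(1,2),\qquad v=G(2,2),\qquad \sigma:\ A\,xwx\,B\approx A\,x^2wx\,B,$$

$$C=\{G(1,j): j\ge2\},\qquad D=\{G(i,j): i\ge1,\ j\ge2\}.$$

The identity $\sigma$ implies $x^2\approx x^3$, and so, together with Step 2, it makes squares central. Moving $y^2$ to the front shows that $u\approx v$ follows from $\sigma$ and the identities of $\mathbf V$.

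We check the closure conditions. Both identities have the form $A\,xrx\,B\approx A\,x^2rx\,B$, with $r=w$ for $\sigma$ and $r=wy^2$ for $u\approx v$. An application that changes $G(i,j)\in D$ replaces a factor $ede$ by $eede$, or conversely, where $e=\varphi(x)\ne1$ and $d=\varphi(r)$.

This factor lies in a block and has a repeated letter, so it lies in the block $x^iwy^jx$. Since $e$ occurs twice in this block, it is a power of $x$ or of $y$. There are two possibilities.

- The factor lies inside the run $x^i$ or the run $y^j$. Only the length of that run changes, and this length is at least $2$ both before and after. Such an application preserves $C$ and $D$.
- We have $e=x$, and the factor stretches from the run $x^i$ to the last $x$. Then $i$ changes by one and stays positive, so $D$ is preserved. Here $d$ contains every occurrence of $y$ in $G(i,j)$. This cannot happen for $\sigma$, because each letter of $w$ also occurs in $A$ or $B$.

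By Lemma 3, $G(1,j)\sim_{\mathbf V}G(i,j')$ for some $i,j,j'\ge2$. Keeping only $x$ gives $x^2\sim_{\mathbf V}x^{i+1}$, so $x^2$ is equivalent to arbitrarily high powers of $x$. Steps 1 and 2 now give (1). Erasing only $y$, and then using (1), gives (2):

$$A\,xwx\,B\sim_{\mathbf V}A\,x^iwx\,B\sim_{\mathbf V}A\,wx^2\,B.$$

### Step 4. $\mathbf V$ satisfies (3) and (4).

In each of (3) and (4), the second identity is the mirror image of the first, up to renaming letters. Reversing words induces an automorphism of the lattice of varieties, so it preserves modularity. It therefore suffices to prove

$$\sigma:\ P\,xy\,Q\approx P\,yx\,Q,\qquad\text{where }(P,Q)=(1,\ zxty)\ \text{ or }\ (xzxt,\ sy).$$

With new letters $b,c,z_1,z_2,t_1,t_2$, take

$$u=P\,z_1t_1z_2t_2\cdot c\,z_1\,b\,z_2\,x\,c\,y\,b\cdot Q,\qquad v=P\,z_1t_1z_2t_2\cdot c\,z_1\,b\,z_2\,y\,c\,x\,b\cdot Q.$$

In each word the eight letters between the dots form a block, which we call *long*. All other blocks have length at most one.

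Erasing $c$ turns $u\approx v$ into a consequence of $\sigma$. The crowded letters of both words are $b$ and $c$, so $\hat u\approx\hat v$ is also a consequence of $\sigma$. By Step 3 and Lemma 2, $u\approx v$ follows from $\sigma$ and the identities of $\mathbf V$.

Let $f\in\{u,v\}$. No factor of length two occurs twice in $f$. Hence, if $\varphi(g)$ is a factor of $f$, then $\varphi$ sends each multiple letter of $g$ to a letter or to $1$.

*The identity $\sigma$ does not change $f$.* Otherwise it would swap two adjacent letters of the long block. Each of the two occurrences swapped by $\sigma$ has either a later occurrence of the same letter or two earlier ones. But every even position of the long block holds the second and last occurrence of a letter.

*The identity $u\approx v$ can only interchange $u$ and $v$.* Let $\varphi(g)$ be a factor of $f$, where $g\in\{u,v\}$. If $\varphi(c)=1$, we are applying a consequence of $\sigma$, and nothing changes.

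Suppose $\varphi(c)\ne1$. Then the long block of $g$ is mapped into the long block of $f$. In a long block, equal letters stand only at positions $1,6$ and at positions $3,8$, in both cases at distance five. Considering the two images of $c$, we see that no letter in positions $1,\dots,6$ is erased. In particular $\varphi(b)\ne1$, so for the same reason no letter in positions $3,\dots,8$ is erased. Thus one long block is mapped onto the other letter by letter. The application swaps positions $5$ and $7$, and so turns $f$ into the other word of $\{u,v\}$.

Lemma 3 gives $u\sim_{\mathbf V}v$. Erasing the new letters yields $\sigma$. ∎

## 4. The identities imply modularity and the list

The *test words* are $\ell$ and the words of the *chain*

$$1,\quad x,\quad xt_1,\quad h_1,\quad h_2,\quad\dots$$

Each word of the chain is a prefix of the next. Call a set $W$ of test words *admissible* if it meets the chain in an initial segment (possibly empty or infinite), and contains $h_1$ whenever it contains $\ell$.

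The varieties in (iii) other than $\mathbf{MON}$ are exactly the $\mathbf M(W)$ with $W$ admissible. Factors and renamings of isoterms are isoterms, so the test words that are isoterms for a given variety form an admissible set. An intersection of admissible sets is admissible.

Two occurrences in the same block form a *critical pair* if one is the last occurrence of a letter, the other is the first occurrence of another letter, and both letters are scattered and occur exactly twice. The block $xy$ of $\ell$ is an example.

**Lemma 4.** *Let $W$ be admissible, and let $u\approx v$ hold in $M(W)$.*

(a) *If $1\in W$, then $u$ and $v$ contain the same letters.*

(b) *If $x\in W$, they have the same simple letters.*

(c) *If $xt_1\in W$, their simple letters appear in the same order, so their blocks correspond.*

(d) *If $j\ge2$ and $h_{j-1}\in W$, then a scattered letter of $u$ with $j$ occurrences is scattered in $v$ and occurs in exactly the corresponding blocks.*

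(e) *If $\ell\in W$, then each critical pair has the same order in $u$ and in $v$.*

*Proof.* By Lemma 1, if keeping only certain letters turns one side into a word of $W$, up to renaming, then it turns the other side into the same word. For (a) and (b) keep one letter, and for (c) keep two.

For (d), keep the given letter and one arbitrary simple letter from each gap between its consecutive occurrences. This shows that the letter is scattered in $v$, with $j$ occurrences. Using the same argument from $v$ to $u$, we see that each gap contains the same simple letters in both words. These determine the blocks in which the letter occurs.

For (e), keep the two letters and one simple letter from the gap of each. The result is a renaming of $\ell$ for exactly one of the two orders of the pair. ∎

**Proposition 5.** *Let $\mathbf V$ satisfy (1)–(4), let $\mathbf Y$ be any monoid variety, and let $W$ be the set of test words that are isoterms for both. If $u\approx v$ holds in $M(W)$, then there are words $u',v'$ with*

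$$u\sim_{\mathbf Y}u'\sim_{\mathbf V}v'\sim_{\mathbf Y}v.$$

*Proof.* By Lemma 1, all identities of $\mathbf V$ and of $\mathbf Y$ hold in $M(W)$. So Lemma 4 applies to these identities, and it still applies to $u\approx v$ after we rewrite either side with them.

Let $e$ be the first word of the chain that is not in $W$. Choose $\mathbf Z\in\{\mathbf V,\mathbf Y\}$ and a word $e'\ne e$ with $e\sim_{\mathbf Z}e'$. If the whole chain lies in $W$, put $\mathbf Z=\mathbf Y$. For either value of $\mathbf Z$, it suffices to rewrite $u$ and $v$, first with identities of $\mathbf Y$ and then with identities of $\mathbf Z$, into $\sim_{\mathbf V}$-equivalent words.

**Case 1: $e=1$.** Then $\mathbf Z$ satisfies $1\approx x^n$ for some $n\ge1$. Rewrite $u,v$ as $u(uv)^{2n}$ and $v(uv)^{2n}$. These words contain the same letters and have no simple letters, so they are $\sim_{\mathbf V}$-equivalent by Lemma 2.

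**Case 2: $e=x$.** By Lemma 4(a), $e'=x^n$ with $n\ge2$, and $u,v$ contain the same letters. Rewrite them as $u^n,v^n$ and use Lemma 2 again.

**Case 3: $e=xt_1$.** By Lemma 4(a),(b), $e'=t_1x$, so $\mathbf Z$ is commutative. Also, $u$ and $v$ have the same simple letters and the same multiple letters. Sort both words alphabetically. The results are equivalent by $x^2\approx x^3$.

**Case 4: $xt_1\in W$.** Define $k$ by $e=h_k$, or put $k=\infty$ if the whole chain lies in $W$. We rewrite $u$ and $v$ in two stages, keeping their names.

*First stage.* If $\mathbf Y$ satisfies

$$xzxyty\approx xzyxty,\tag{5}$$

use it in every block to move the first occurrences of letters in front of all other occurrences. Here "first" refers to the whole word. This is possible because (5) swaps a non-first occurrence with an adjacent first occurrence of a multiple letter. If $\mathbf Y$ does not satisfy (5), do nothing.

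*Second stage.* If $k=\infty$, do nothing. Otherwise Lemma 4(a)–(c) gives $e'=x^{i_0}t_1x^{i_1}\cdots t_kx^{i_k}$ with $x$ multiple. If $x$ were scattered in $e'$, it would have at most $k$ occurrences, since $e'\ne h_k$. This would contradict Lemma 4(d) for $e'\approx h_k$. So $x$ is crowded in $e'$.

In each of $u$ and $v$, apply $h_k\approx e'$ once for every scattered letter with more than $k$ occurrences, substituting that letter for $x$. Each application makes that letter crowded and leaves the occurrences of all other letters as they were.

*Comparison.* Now every scattered letter of $u$ or $v$ has at most $k$ occurrences in that word. By Lemma 4(a)–(d), $u$ and $v$ have the same crowded letters, and $\hat u$ and $\hat v$ differ only in the order of letters within blocks. By Lemma 2, it remains to prove $\hat u\sim_{\mathbf V}\hat v$.

No block of $\hat u$ has a repeated letter. We can therefore transform $\hat u$ into $\hat v$ by swapping adjacent occurrences within blocks, and we need only swap pairs whose orders in $\hat u$ and $\hat v$ differ.

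If the two occurrences are both non-last or both non-first, the swap follows from (3). Otherwise one is a last occurrence and the other is a first occurrence. If either letter occurs at least three times, the swap follows from (4).

The only remaining possibility is a critical pair whose orders in $u$ and $v$ differ. In that case $k\ge2$, so $h_1\in W$, while $\ell\notin W$ by Lemma 4(e). Thus $\mathbf V$ or $\mathbf Y$ satisfies a non-trivial identity $\ell\approx\ell'$. By Lemma 4(a)–(d), this identity is (5). If $\mathbf Y$ satisfied (5), the first stage would have given the pair the same order in both words, and the second stage would have kept that order. So $\mathbf V$ satisfies (5), which performs the swap. ∎

The variety $\mathbf{MON}$ is the top of the lattice, so it satisfies all three conditions of the theorem. Assume from now on that $\mathbf V\ne\mathbf{MON}$.

**Proof of (ii) ⇒ (i).** Let $\theta$ be $\sim_{\mathbf V}$, let $\alpha\subseteq\beta$ be fully invariant congruences, and let $(u,v)\in(\theta\vee\alpha)\cap\beta$. Let $\mathbf Y$ be the variety corresponding to $\alpha$, and take $W$ as in Proposition 5.

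The identity $u\approx v$ holds in $\mathbf V\wedge\mathbf Y$, which contains $M(W)$. Hence $u\mathrel\alpha u'\mathrel\theta v'\mathrel\alpha v$ for some words $u',v'$. Since $\alpha\subseteq\beta$ and $u\mathrel\beta v$, we also have $u'\mathrel\beta v'$. Therefore $(u,v)\in(\theta\cap\beta)\vee\alpha$. The reverse inclusion holds in every lattice. ∎

**Proof of (ii) ⇒ (iii).** Apply Proposition 5 with $\mathbf Y=\mathbf{MON}$. It says that every identity of $M(W)$ holds in $\mathbf V$. Since $M(W)\in\mathbf V$, we get $\mathbf V=\mathbf M(W)$, with $W$ admissible. ∎

**Proof of (iii) ⇒ (ii).** By Lemma 1, it suffices to check that (1)–(4) change no test word.

The identities (1) and (2) become trivial when $x$ is erased, and $x$ is crowded on both of their sides. Test words have no crowded letters, so these identities do not change them.

The only block of length greater than one in a test word is the block $xy$ of $\ell$. An application of (3) or (4) that changed a test word would therefore swap these two occurrences. They are neither both non-last nor both non-first, which excludes (3). No letter occurs three times in $\ell$, which excludes (4). ∎

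This completes the proof of the theorem.
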